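# Pattern Matching under Simon's Congruence in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two words are Simon $k$-congruent if they have the same subsequences of length at most $k$. We find all factors of a text of length $n$ that are $k$-congruent to a pattern of length $m$ in $O((n+m)\log^2(n+m))$ time, with high probability, for every $k$ and every integer alphabet. The best previous bound was $O(n\sigma(\sigma^2+k))$ for an alphabet of size $\sigma$. The main combinatorial ingredient is a periodicity lemma for shortest absent subsequences.

## 1 Introduction

A word $u$ is a subsequence of a word $w$, written $u\preceq w$, if the letters of $u$ appear in $w$ in the same order, possibly with gaps. We write $w\sim_k w'$ when $w$ and $w'$ have the same subsequences of length at most $k$. Simon [15] introduced this congruence in his work on piecewise testable languages. The survey [13] describes the algorithmic questions around it.

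Comparing two given words is well understood. Fleischer and Kufleitner [4] described the shortest words of a class and computed a normal form from them. Barker et al. [1] made this computation linear for integer alphabets. Gawrychowski et al. [7] found, also in linear time, the largest $k$ for which two words are congruent. Neither of these linear bounds depends on $k$ or on the alphabet size $\sigma$.

The corresponding search problem asks for all factors of a text $T$ of length $n$ that are $\sim_k$-congruent to a pattern $P$ of length $m$. Kim, Ko and Han [11] solved it in $O(n\sigma(\sigma^2+k))$ time, which is linear for constant $\sigma$ and $k$. To our knowledge, it has remained open whether near-linear time is possible without restrictions on these parameters. The usual string matching methods do not apply directly. Congruent words may have different lengths, and their prefixes need not be congruent. Moving a factor slightly may also change its normal form in many places.

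**Our results.** Put $N=n+m$. We solve the problem in $O(N\log^2N)$ time (Theorem 4). The algorithm is Monte Carlo: it never misses an occurrence, and with high probability it reports no false one. Along the way, we obtain a deterministic algorithm running in $O(m+n\min\{k,m/\sigma\})$ time (Theorem 3). This is linear for constant $k$ over any integer alphabet.

We first reduce the search to a sparse set of candidate factors. We then verify the candidates in groups, maintaining a fingerprint of the normal form as we pass from one candidate to the next. The normal form depends on both ends of a candidate, and these could in principle vary independently. Our periodicity lemma (Lemma 7) rules this out for candidates that already agree with the pattern near both ends. As a result, each position needs only a constant number of updates per group.

We rely on the normal forms of [1, 4], on arch factorisations [5, 8], and on polynomial fingerprints [10]. The plan of locating candidates through the arches of the text and then comparing normal forms is that of [11].

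## 2 Preliminaries

Fix a nonempty pattern $P$ and $k\ge1$. Let $\Sigma$ be the set of letters of $P$, and let $\sigma=|\Sigma|$. We use interval notation for factors, so that $T(i,j)=T[i+1]\cdots T[j-1]$ and $T(i,j]=T[i+1]\cdots T[j]$. An *occurrence* is a pair $(i,j)$ with $T(i,j)\sim_kP$. Every statement below has a left-right mirror image, which we use freely.

A word is *$t$-universal* if it contains every word of $\Sigma^t$ as a subsequence, and *universal* if it is $1$-universal. Repeatedly removing the shortest universal prefix splits a word into *arches* and a non-universal *rest* [8]. A word is $t$-universal exactly when it has at least $t$ arches. Throughout, $\iota$ is the number of arches of $P$, so $1\le\iota\le m/\sigma$.

The following facts are standard; for (a), see [9].

**Lemma 1.**

(a) If $u$ is $t$-universal and $v\sim_hv'$, then $uv\sim_{h+t}uv'$.

(b) Let $w\sim_hw'$ and $z\preceq w$ with $|z|\le h$. The suffixes of $w$ and $w'$ after the leftmost embeddings of $z$ are $\sim_{h-|z|}$-congruent.

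(c) If $u\preceq v\preceq w$ and $u\sim_hw$, then $v\sim_hw$.

*Proof.* For (a), embed the longest possible prefix of a test word in $u$; at most $h$ letters remain. For (b), consider the test words that begin with $z$. Part (c) is immediate. ∎

By (c), the occurrences with a fixed $i$ form an interval of values of $j$. Our algorithms output this interval for every $i$.

**Coordinates.** For a position $p$ of a word $w$, let $x(p)$ be the least length of a word whose leftmost embedding ends at $p$. Equivalently, $x(p)$ is the least $h$ with $w[1,p]\not\sim_hw[1,p)$. The coordinate $y(p)$ is the mirror image of $x(p)$. At the first occurrence of a letter we have $x(p)=1$. Otherwise,
$$x(p)=1+\min\{x(q)\mid \operatorname{prev}(p)\le q<p\},\tag{1}$$
where $\operatorname{prev}(p)$ is the previous occurrence of the same letter.

A word is *reduced* if $x+y\le k+1$ at every position. In a reduced word, a maximal run of positions sharing the same coordinates with $x+y=k+1$ is a *block*. Every other position is a block by itself. By (1), the letters of a block are distinct.

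**Theorem 1** ([4])**.** Deleting a position with $x+y>k+1$ preserves the $\sim_k$-class. In a reduced word, permuting the letters of a block preserves the class and the coordinates of all positions. Two reduced words are congruent if and only if they differ by such permutations.

**Theorem 2** ([1])**.** Over an integer alphabet, the coordinates of a word and the shortlex least word of its $\sim_k$-class can be computed in linear time.

**General algorithmic framework.** We use a word RAM with $\Theta(\log N)$-bit words. Letters are integers bounded by a polynomial in $N$, and radix sorting lets us assume $\Sigma=\{1,\dots,\sigma\}$. We may assume $k\le m+1$, since $P$ is alone in its $\sim_{m+1}$-class. We cut $T$ at letters outside $\Sigma$ and process its universal pieces separately, preprocessing $P$ only once. Thus we also assume that $T$ is a universal word over $\Sigma$.

**Windows.** Let $E(e)$ be the least $j$ such that $T(e,j]$ is universal, or $\infty$ if there is none. Let $S(s)$ be the largest $i$ such that $T[i,s)$ is universal, or $-\infty$ if there is none. Both functions are nondecreasing, and
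$$E(e)<s\iff T(e,s)\text{ is universal}\iff e<S(s).$$
All their values can be computed in linear time [6]. Their iterates are level ancestor queries, which take constant time after linear preprocessing [2].

A *window* is a factor $W=T(i,j)$ with exactly $\iota$ arches. For $0\le t\le\iota$, put
$$e_t=E^t(i),\qquad s_t=S^{\iota-t}(j),\qquad \alpha_t=T(e_t,s_t).$$
Then $e_t<s_t\le E(e_t)$, so $\alpha_t$ is not universal. These are the $\alpha$-factors of [5]. The same definitions apply to $P$, viewed as a window of itself.

To align different windows, let $b_\tau=E^\tau(0)$, and call the intervals $[b_\tau,b_{\tau+1})$ *segments*. The *start time* $r_W$ of $W$ is the index of the segment containing $i$. For $\tau\in[r_W,r_W+\iota]$, write $e_W(\tau)=e_{\tau-r_W}$ and $s_W(\tau)=s_{\tau-r_W}$. Monotonicity gives
$$b_\tau\le e_W(\tau)\le b_{\tau+1},\qquad b_\tau<s_W(\tau)\le b_{\tau+2}.\tag{2}$$

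It also gives the following *order property* at the common times of two windows.

- An inequality $e_W(\tau)<e_{W'}(\tau)$ holds strictly at all earlier times and weakly at all later times.
- An inequality $s_W(\tau)<s_{W'}(\tau)$ holds strictly at all later times and weakly at all earlier times.

If $\iota\ge k$, the occurrences are the pairs with $j>E^k(i)$, and we are done in linear time. **From now on, assume $\iota<k$.** Every occurrence is then a window.

## 3 Toolbox

### 3.1 Maintaining Normal Forms

Write $x_i(p)$ for the $x$-coordinate of the text position $p$ in a factor starting at $i+1$. Similarly, $y_j(p)$ refers to a factor ending at $j-1$.

**Lemma 2.** Let $e'=E(e)<\infty$. For each $p>e'$ there is a threshold $\theta(p)\in(e,e']$ such that, for all $i\in[e,e']$,
$$x_i(p)=\begin{cases}x_e(p)&\text{if }i<\theta(p),\\ x_e(p)-1&\text{if }i\ge\theta(p).\end{cases}$$
The values $x_e(p)$ and $\theta(p)$ for all $p\in(e',z]$ can be computed in $O((z-e)\log N)$ time.

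*Proof.* We use induction on $p$. Since $T(e,e']$ is universal, $\operatorname{prev}(p)>e$.

Suppose that $\operatorname{prev}(p)\le e'$. Then $x_i(p)=1$ for $i\ge\operatorname{prev}(p)$. For smaller $i$ we have $x_i(e')=1$, so $x_i(p)=2$ by (1). Thus $\theta(p)=\operatorname{prev}(p)$.

Otherwise, (1) refers only to positions $q>e'$. Let $(\mu,\theta)$ be the lexicographic minimum of their pairs $(x_e(q),\theta(q))$. The pair of $p$ is then $(\mu+1,\theta)$. A segment tree supplies these minima. ∎

Iterating Lemma 2 and its mirror image shows that the coordinates in a window satisfy
$$x(p)=t+x_{e_t}(p)\quad(p>e_t),\qquad y(p)=\iota-t+y_{s_t}(p)\quad(p<s_t).\tag{3}$$

Following [4], we reduce a word $W$ from right to left. We delete a position if its coordinates *in the current word* sum to more than $k+1$. Call the remaining positions *kept*. The next lemma describes the outcome using only the original coordinates.

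**Definition 1.** A *witness* for a position $p$ with letter $a$ is an $a$-position $q\ge p$ such that $x(p)+y(q)\le k+1$ and every $a$-position in $(p,q]$ has $x$-coordinate greater than $x(p)$.

For example, $\mathtt{aaba}$ has $x=(1,2,1,2)$ and $y=(3,2,1,1)$. For $k=1$, position 4 is a witness for position 1, and position 3 is its own witness. The reduced word is $\mathtt{ab}$.

**Lemma 3.**

(a) The kept positions form a reduced word $K\sim_kW$. A kept position $p$ has coordinates $x(p)$ and $\min\{y(p),k+1-x(p)\}$ in $K$.

(b) A position is kept if and only if it has a witness.

*Proof.* Write $W=uas$, with $a$ at position $p$. When $p$ is processed, the current word is some $W'=uas'\sim_kW$. Put $h=k-x(p)$. Position $p$ is kept exactly when
$$\text{some word }v\text{ with }|v|\le h\text{ satisfies }v\preceq s'\text{ and }av\not\preceq s'.\tag{4}$$
If $h<0$, then $p$ is deleted and has no witness. So assume $h\ge0$. Lemma 1(b) gives $s\sim_hs'$.

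(a) Let $p$ be kept, and let $y'\le h+1$ be its $y$-coordinate in $W'$, and hence in $K$. From $s\sim_hs'$ we get $y'=\min\{y(p),h+1\}$.

Write $K=u'as'$. The mirror image of Lemma 1(b) gives $u\sim_{k-y'}u'$, and $k-y'\ge x(p)-1$. Therefore $u'a\sim_{x(p)-1}u'$. Moreover, a word $wa$ of length $x(p)$ with $w\preceq u$ and $wa\not\preceq u$ has the same properties with respect to $u'\preceq u$. So the $x$-coordinate is unchanged.

(b) Suppose that $q$ is a witness. There are two cases.

- Some $a$-position in $(p,q]$ is kept. Let $q'$ be the first one. Its $y$-coordinate in $K$ is at most $k+1-x(q')\le h$. A shortest word whose rightmost embedding in $s'$ starts at $q'$ then satisfies (4).
- No such position is kept. Since $y(q)\le h+1$, there is a word $v$ with $|v|\le h$ that occurs after $q$ in $W$, while $av$ does not. We have $v\preceq s'$, because $s\sim_hs'$. Every $a$ of $s'$ lies after $q$, so (4) holds.

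Conversely, suppose that $v$ satisfies (4) but $p$ has no witness. Let $p=p_0<p_1<\cdots$ be the $a$-positions from $p$ onwards. If $v$ occurs after $p_i$ and $y(p_i)>h+1$, then $av$ also occurs after $p_i$. In that case $p_{i+1}$ exists, and $v$ occurs after it.

As there is no witness, this argument continues until we reach some $p_j$ with $j\ge1$ and $x(p_j)\le x(p)$. Let $w$ be a shortest word whose leftmost embedding ends at $p_j$. Then $wv\preceq W$ and $|wv|\le k$, so $wv\preceq W'$. But $w$ ends in $a$ and $w\not\preceq ua$. Hence $av\preceq s'$, a contradiction. ∎

The *parts* $1,\dots,\iota+1$ of a window are its arches followed by its rest. By (3), $x\ge t$ on part $t$, with equality exactly at the first occurrence of each letter in that part.

Such a first occurrence in an arch is always kept, because the last occurrence of its letter in the window is a witness. Thus $K$ has the same arch ends as $W$. Each $e_t$ with $t\ge1$ is the last position with $x\le t$, so no block crosses an arch end.

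The *signature* of a part is the sequence of its blocks in $K$. Each block is recorded as its set of letters, together with the label $x+y$ computed in $K$. We say that $W$ *agrees with $P$ on part $t$* if their signatures for that part are equal.

**Lemma 4.** A window is congruent to $P$ if and only if it agrees with $P$ on all parts. Moreover, a kept position in an arch $t\le\iota-2$ has a witness no later than $e_{t+2}$.

*Proof.* The first assertion follows from Theorem 1. For the second, let $p$ have letter $a$. If $x(p)>t$, every witness precedes the first $a$ of arch $t+1$. If $x(p)=t$, take the last $a$ of $T[s_t,s_{t+1})$. It has $y=\iota-t$ by (3), so it is a witness. It precedes $s_{t+1}\le e_{t+2}$. ∎

Choose random nonzero elements $\xi,\zeta,\gamma$ of a prime field of sufficiently large size $N^{O(1)}$. The *fingerprint* of a sequence of labelled blocks $(B_1,w_1),(B_2,w_2),\dots$ is
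$$\sum_j\xi^j\zeta^{w_j}\sum_{a\in B_j}\gamma^a.$$
Distinct sequences arising from our words give distinct polynomials of degree $O(N)$. By the Schwartz–Zippel lemma [14], the probability of a collision can be made smaller than any fixed inverse power of $N$.

Now let $Z$ be a word with arbitrary integer arrays $X,Y$ in place of $x,y$. Call a position *live* if it has a witness within $Z$ with respect to these arrays, and give it the label $\min\{X+Y,k+1\}$. Two consecutive live positions belong to the same block if they have equal $X$ and both have label $k+1$.

**Lemma 5.** After $O(|Z|\log N)$ preprocessing time, each of the following operations takes $O(\log N)$ time:

- changing one entry of $X$ or $Y$ by $\pm1$;
- returning the fingerprint of the live positions in a given range.

*Proof.* For each letter, store its positions in a segment tree holding the minima of $X$ and $Y$. To test $p$, find the next position $p^*$ of its letter with $X(p^*)\le X(p)$, taking $p^*=\infty$ if there is none. Then $p$ is live exactly when the minimum of $Y$ over that letter's positions in $[p,p^*)$ is at most $k+1-X(p)$.

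An update at $q$ can affect the liveness of $q$ and of at most one other position, which has the same letter.

- If $X(q)$ changes between $v$ and $v+1$, another affected position has $X=v$. It must be the last position of this letter before $q$ with $X\le v$.
- If $Y(q)$ changes between $v$ and $v+1$, an affected position has $X=k+1-v$. It must be the last position of this letter up to $q$ with $X\le k+1-v$.

We find and retest these positions in $O(\log N)$ time.

A further segment tree covers all of $Z$. Each node stores the number of blocks in its range, their fingerprint, and the $X$-value and label of its first and last live positions. If the left child has $\ell$ blocks, the parent's fingerprint is $f_{\rm left}+\xi^\ell f_{\rm right}$. The exponent is $\ell-1$ instead when the two boundary blocks merge. ∎

### 3.2 A Periodicity Lemma

The *graph* of a window has layers $V_0,\dots,V_\iota$, where $V_t$ is the set of letters absent from $\alpha_t$. Its edges from layer $t$ to layer $t+1$ are
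$$R_t=\{(a,b)\mid ab\not\preceq T(e_t,s_{t+1})\}.$$
The paths through all layers spell the shortest absent subsequences; see [12] for a related representation. As before, $V_W(\tau)$ and $R_W(\tau)$ refer to layer $\tau-r_W$. An induced subgraph on an interval of layers is *convex* if it contains every directed path between two of its vertices.

We say that $W$ is *inside* $W'$ at time $\tau$ if $e_{W'}(\tau)\le e_W(\tau)$ and $s_W(\tau)\le s_{W'}(\tau)$. Two windows are *nested* on a time interval if one is inside the other throughout it.

**Lemma 6.**

(a) We have $R_t\subseteq V_t\times V_{t+1}$. In each layer, the out-neighbourhoods form a chain under inclusion, and so do the in-neighbourhoods. The vertex $T[e_{t+1}]\in V_t$ has an edge to all of $V_{t+1}$. The vertex $T[s_t]\in V_{t+1}$ has an edge from all of $V_t$.

(b) If a window agrees with $P$ on parts $t+1$ and $t+2$, then it has the same $R_t$, $V_t$ and $V_{t+1}$ as $P$.

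(c) If $W$ is inside $W'$ on a time interval, then on that interval the graph of $W'$ is a convex subgraph of the graph of $W$.

*Proof.* (a) A letter occurring in $\alpha_t$ is followed by the universal word $T[s_t,s_{t+1})$, so it starts no edge. Symmetrically, a letter occurring in $\alpha_{t+1}$ ends no edge.

For a vertex $a\in V_t$, let $\operatorname{lt}(a)\le e_t$ and $\operatorname{rt}(a)\ge s_t$ be the consecutive occurrences of $a$ around $\alpha_t$. A missing occurrence is taken to be infinite. For $a\in V_t$ and $b\in V_{t+1}$, both $\operatorname{rt}(a)$ and $\operatorname{lt}(b)$ lie in $[s_t,e_{t+1}]$, and
$$(a,b)\in R_t\iff\operatorname{lt}(b)\le\operatorname{rt}(a).\tag{5}$$
The remaining assertions follow from (5).

(b) We have $(a,b)\in R_t$ exactly when some word $uabv$ with $|u|=t$ and $|v|=\iota-t-1$ is absent from the window. For one direction, take $u=T[e_1]\cdots T[e_t]$ and its mirror counterpart $v$. For the other, note that every $u$ fits before $T(e_t,s_{t+1})$ and every $v$ fits after it. Since $\iota+1\le k$, the relation $R_t$ depends only on the $\sim_k$-class.

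We may therefore pass to reduced words and permute blocks so that the two parts coincide letter by letter. Their $x$-coordinates then agree by (3), and the labels show that their $y$-coordinates agree. By (3), the factor defining $R_t$ begins with part $t+1$ and ends just before the first position of part $t+2$ with $y<\iota-t$. (If $t+1=\iota$, it includes all of part $t+2$.) So it is the same factor in both words. By (a), $R_t$ determines $V_t$ and $V_{t+1}$.

(c) Every vertex of $W'$ is a vertex of $W$ with the same $\operatorname{lt}$ and $\operatorname{rt}$. By (5), the subgraph is induced.

Suppose that a vertex $a$ of $W$ at time $\tau$ has $\operatorname{lt}(a)\le e_{W'}(\tau)$. Then $\operatorname{rt}(a)\le e_{W'}(\tau+1)$, so each successor $b$ has $\operatorname{lt}(b)\le e_{W'}(\tau+1)$. Thus the condition $\operatorname{lt}\le e_{W'}$ propagates forwards along paths. Symmetrically, $\operatorname{rt}\ge s_{W'}$ propagates backwards. Together, these two conditions characterise the vertices of $W'$. ∎

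Let $G$ be the graph of $P$. From now on, $V_t$ and $R_t$ refer to $G$, and $\operatorname{out}_t(a)$ and $\operatorname{in}_t(a)$ are the neighbourhoods of $a\in V_t$.

**Definition 2.** An integer $u$ *embeds* an interval $I$ of layers if the part of $G$ on $I$, moved to the layers $I+u$ with its letters unchanged, is a convex subgraph of $G$.

Embeddings restrict to subintervals. They also compose: if $\delta$ embeds $I$ and $u$ embeds $I+\delta$, then $u+\delta$ embeds $I$. The next lemma lets us subtract shifts, in the manner of the theorem of Fine and Wilf [3].

**Lemma 7.** Let $\delta\ge1$, $\eta\ge0$ and $u$ be integers, and let $q-p\ge10(\delta+\eta)+2|u+\eta|$. Suppose that

- $\delta$ embeds $[p,q-\delta]$;
- $u$ embeds $[p+\eta,q]$;
- $u+\eta$ embeds $[p,q-\eta]$.

Then $V_t\subseteq V_{t+\eta}$ for all $t\in[p+2(\delta+\eta),\,q-2(\delta+\eta)]$. Also, $R_t\subseteq R_{t+\eta}$ whenever $t$ and $t+1$ lie in this interval.

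*Proof.* The assertion about edges follows from that about vertices, because $u$ and $u+\eta$ produce induced subgraphs on the same layers. We use induction on $\delta+\eta$. The case $\eta=0$ is trivial.

*§ The reductions.* If $\eta\ge\delta$, replace $(\eta,u,q)$ by $(\eta-\delta,u+\delta,q-\delta)$. The hypotheses persist by restriction and composition. Induction gives $V_t\subseteq V_{t+\eta-\delta}\subseteq V_{t+\eta}$ on the required interval.

Now let $0<\eta<\delta$. Put $\Lambda=[p+\delta-\eta,q-\eta]$, and let $\Lambda^\circ$ be $\Lambda$ without its endpoints. For $t\in\Lambda$, consider
$$C_t=V_t,\qquad A_t=V_{t+\eta},\qquad D_t=V_{t+\eta-\delta}.$$
Placed in layer $t+u+\eta$, these sets form three convex subgraphs of $G$, with $D\subseteq A$.

If $C\subseteq A$ on $\Lambda^\circ$, we are done. If $D\subseteq C$ on $\Lambda^\circ$, then $D$ is convex in $C$ there, so $\delta-\eta$ embeds $[p+1,q-\delta-1]$. Replace $(\delta,p,q)$ by $(\delta-\eta,p+1,q-\eta-1)$. Induction gives the conclusion on $[p+1+2\delta,\,q-\eta-1-2\delta]$, which suffices.

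*§ The remaining case.* Assume that neither inclusion holds. For $U\in\{A,C,D\}$, let $F^U$ consist of the vertices of $G$ reachable from the first layer of $U$. Let $B^U$ consist of those that can reach the last layer of $U$. By convexity and Lemma 6(a), $U=F^U\cap B^U$.

The chain property in Lemma 6(a) makes any two of the sets $F^U$ comparable after one step, and that inclusion persists in later layers. So they are comparable on $\Lambda^\circ$. The same holds for the sets $B^U$. Since $D\subseteq A$, $C\not\subseteq A$ and $D\not\subseteq C$, one of the following holds on $\Lambda^\circ$:

1. $B^D\subseteq B^A\subseteq B^C$ and $F^C\subseteq F^D\subseteq F^A$;
2. $F^D\subseteq F^A\subseteq F^C$ and $B^C\subseteq B^D\subseteq B^A$.

In the first case, take $U\in\{A,D\}$ and a vertex common to $U$ and $C$. Its successors in $U$ lie in $F^C\cap B^C=C$. Its predecessors in $C$ lie in $F^U\cap B^U=U$. Hence, for $v\in\{\eta,\eta-\delta\}$ and $t,t+1\in\Lambda^\circ$,
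$$\begin{aligned}
\operatorname{out}_{t+v}(a)&\subseteq\operatorname{out}_t(a)&&\text{for }a\in V_t\cap V_{t+v},\\
\operatorname{in}_{t+1}(b)&\subseteq\operatorname{in}_{t+1+v}(b)&&\text{for }b\in V_{t+1}\cap V_{t+1+v}.
\end{aligned}\tag{6}$$
In the second case, both inclusions in (6) are reversed. The argument below applies to either case.

*§ A closed walk.* Put $c_i=i\eta\bmod\delta$. Then $c_0=c_\delta=0$, $c_1=\eta$, and $c_{i+1}-c_i\in\{\eta,\eta-\delta\}$. Let $\Lambda'=[p+\delta-\eta+1,\,q-\eta-\delta]$, so that $t+c_i\in\Lambda^\circ$ for $t\in\Lambda'$. Define
$$Q_j(t)=V_{t+c_0}\cap\dots\cap V_{t+c_j}.$$

**Claim 1.** If $Q_j(t)\ne\emptyset$ for one $t\in\Lambda'$, then this holds for all $t\in\Lambda'$.

**Proof of Claim 1.** Let $t,t+1\in\Lambda'$ and $a\in Q_j(t)$. By (6), the nonempty sets $\operatorname{out}_{t+c_i}(a)$ with $i\le j$ form a chain. The smallest one is contained in $Q_j(t+1)$. In-neighbourhoods give the step from $t+1$ to $t$. □

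**Claim 2.** We have $Q_j(t)\ne\emptyset$ for all $j$ and all $t\in\Lambda'$.

**Proof of Claim 2.** This holds for $j=0$. Let $t=\lfloor(p+q)/2\rfloor$ and $t'=t+u+\delta$. Both are at distance at least $4\delta+5\eta$ from $p$ and $q$, so they lie in $\Lambda'$. For $z\in[t,t+\delta-1]$, the given embeddings and their compositions yield
$$V_z\subseteq V_{z+u+\delta}\cap V_{z+u+\eta}\cap V_{z+u+\eta+\delta}.$$
The first term gives $Q_j(t)\subseteq Q_j(t')$. For $z=t+c_j$, one of the other two terms is $V_{t'+c_{j+1}}$. Thus $Q_j(t)\subseteq Q_{j+1}(t')$, and Claim 1 completes the induction on $j$. □

Finally, let $t-1,t\in\Lambda'$ and choose $b\in Q_\delta(t)$. The sets $\operatorname{in}_{t+c_i}(b)$ for $0\le i\le\delta$ form a monotone sequence that returns to its first term, so they are equal. They contain a vertex $a^*\in V_{t-1}$ with $\operatorname{out}_{t-1}(a^*)=V_t$, given by Lemma 6(a). Hence $a^*\in Q_\delta(t-1)$.

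For the same reason, all the sets $\operatorname{out}_{t-1+c_i}(a^*)$ equal $V_t$. Taking $i=1$ gives $V_t\subseteq V_{t+\eta}$. These values of $t$ cover the required interval. ∎

The proof uses only the graph properties in Lemma 6(a), so it also applies to the reversal of $G$.

We say that a window $W$ *follows $P$* on a time interval $\Omega$ if its graph on $\Omega$ equals $G$ on the layers $\Omega-r_W$.

**Lemma 8.** Let $W_0,W_1,W_2$ be windows whose start times $r_0,r_1,r_2$ differ by less than $\Delta$. Suppose that on $\Omega=[\tau-15\Delta,\tau+15\Delta]$ they all follow $P$, and $W_0$ is nested with each of the others. Then at time $\tau$ they form a chain ordered by start time. That is, either $W_i$ is inside $W_j$ whenever $r_i\le r_j$, or $W_j$ is inside $W_i$ whenever $r_i\le r_j$.

*Proof.* If $W_0$ lies between the other two windows, all three pairs are nested and we can rename them. So assume that $W_0$ is innermost or outermost. Put $u_i=r_i-r_0$ in the first case and $u_i=r_0-r_i$ in the second. With $t=\tau-r_0$, Lemma 6(c) shows that each $u_i$ embeds $[p,q]=[t-14\Delta,t+14\Delta]$.

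Suppose that some $u_i$ is positive, and call it $\delta$. Apply Lemma 7 to every pair $u\le u+\eta$ among $u_0,u_1,u_2$. The differences $\eta$ are the differences of the start times. We obtain
$$r_i\le r_j\ \Longrightarrow\ R_{W_j}(\tau')\subseteq R_{W_i}(\tau')\qquad\text{for }\tau'\in\{\tau-1,\tau\}.$$
If all $u_i$ are zero, this is trivial. Otherwise some $u_i$ is negative, and the reversed graph gives the opposite inclusions.

It remains to show that, for two of these windows, $R_{W'}\subseteq R_W$ at times $\tau-1$ and $\tau$ forces $W$ to be inside $W'$ at time $\tau$.

Suppose that $e_{W'}(\tau)>e_W(\tau)$, and let $a=T[e_{W'}(\tau)]$. The arch $T(e_W(\tau-1),e_W(\tau)]$ contains $a$, say at position $\ell$. Since $a$ occurs only once in the corresponding arch of $W'$, we have $\ell\le e_{W'}(\tau-1)$. We now find a letter $b\in V_{W'}(\tau)$ that occurs in $T(\ell,s_W(\tau))$.

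- If $W_0$ is innermost, then $\ell\le e_{W_0}(\tau-1)<s_W(\tau-1)$. The factor is universal, so any $b\in V_{W'}(\tau)$ will do.
- If $W_0$ is outermost, then $\ell<s_{W_0}(\tau-1)\le e_{W_0}(\tau)<s_W(\tau)$. Take $b=T[s_{W_0}(\tau-1)]\in V_{W_0}(\tau)\subseteq V_{W'}(\tau)$.

Thus $(a,b)\notin R_W(\tau-1)$. But $(a,b)\in R_{W'}(\tau-1)$ by Lemma 6(a), a contradiction. The inequality $s_W(\tau)\le s_{W'}(\tau)$ follows by symmetry. ∎

## 4 Pattern Matching

### 4.1 Finding the Candidates

**Lemma 9.** In $O(N)$ time we can compute a list of windows, called *candidates*, with at most six for each start time. Each candidate comes with two intervals $\mathcal I$ and $\mathcal J$, and the intervals $\mathcal I$ have total length $O(n)$. The set of occurrences is the union of $\mathcal I\times\mathcal J$ over the candidates congruent to $P$.

*Proof.* Put $d=k-\iota\ge1$. A word $v$ with $|v|\le d$ occurs in the rest of a window $W$ exactly when $uv\preceq W$ for all $u\in\Sigma^\iota$. Hence every occurrence satisfies
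$$\alpha_\iota\sim_d\alpha^P_\iota\qquad\text{and}\qquad\alpha_0\sim_d\alpha^P_0,\tag{7}$$
where the superscript marks the factors of $P$; see also [5].

*§ Matching a rest.* Given $f$, we compute the interval $\mathcal J(f)=\{j\mid T(f,j)\sim_d\alpha^P_\iota\}$. Only prefixes of $w=T(f,\min\{E(f),n+1\})$ can qualify.

Precompute a word that is reduced and congruent to $\alpha^P_\iota$ with respect to $\sim_d$. For each of its blocks in turn, advance in $w$ until all letters of the block have been seen. This finds the shortest prefix $w_0$ containing some permutation of that word within its blocks, if there is such a prefix.

By Theorem 1, every qualifying prefix contains such a permutation. By Lemma 1(c), if any prefix qualifies, then $w_0$ is the shortest one that does. We test $w_0$ using Theorem 2. We then extend it for as long as the next position has $x_f>d$. This takes $O(|w|+\sigma)$ time. The mirror procedure computes $\mathcal I(s)=\{i\mid T(i,s)\sim_d\alpha^P_0\}$.

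*§ Anchors.* Let $z_1,\dots,z_\iota$ be the last letters of the arches of $P$, and let $z_{\iota+1}$ be a letter missing from its rest. The word $z_1\cdots z_{\iota+1}$ is absent from $P$, and hence from every occurrence. So the first arch of an occurrence does not contain $z_1z_2$ as a subsequence.

For a $z_1$-position $p$, let $p^-$ be the previous $z_1$-position, or $0$. Let $p^+$ be the first $z_2$-position after $p$, or $n+1$. Call $p$ an *anchor* if $T(p^-,p^+)$ is universal. The first $z_1$ of every occurrence is an anchor.

If $p_1<p_2<p_3$ are anchors, then $z_2$ occurs in $(p_3^-,p_3]\subseteq(p_2,p_3]$. Thus $p_2^+\le p_3$, and $T(p_1,p_3)$ is universal. Each segment therefore contains at most two anchors.

*§ The algorithm.* For each anchor $p$, compute
$$f=E^{\iota-1}(p),\qquad j^*=\max\mathcal J(f),\qquad s=S^\iota(j^*),\qquad i^*=\min\mathcal I(s).$$
Discard $p$ if a value is infinite or a set is empty. Otherwise $T(i^*,j^*)$ is a window. Output it with $\mathcal I=\mathcal I(s)$ and $\mathcal J=\mathcal J(E^\iota(i^*))$.

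*§ Correctness.* By Lemma 1(a), the words $T(i,j^*)$ with $i\in\mathcal I$ are all congruent. The words $T(i,s)$ with $i\in\mathcal I$ have the same set of letters, which is a proper subset of $\Sigma$. So $E(i)$ is constant on $\mathcal I$. If the candidate is congruent to $P$, then (7) and Lemma 1(a) show that the occurrences with left end $i\in\mathcal I$ are exactly $\{i\}\times\mathcal J$.

Conversely, let $(i,j)$ be an occurrence, and let $p$ be its first $z_1$-position. By Lemma 1(b), $T(p,j)$ is $\sim_{k-1}$-congruent to $P$ without its first arch. Both words have $\iota-1$ arches, so the argument for (7) gives $j\in\mathcal J(f)$.

Now $T(E^\iota(i),j)\sim_dT(f,j)$. Appending $T[j,j^*)$ gives
$$T(E^\iota(i),j^*)\sim_dT(f,j^*)\sim_d\alpha^P_\iota.$$
By Lemma 1(a), $(i,j^*)$ is an occurrence. Thus $i\in\mathcal I$ by (7), and the candidate of $p$ is congruent to $P$.

*§ Complexity.* Let $p$ lie in segment $\rho$. From $f<j^*\le E(f)$ we get $s\le p<S^{\iota-1}(j^*)$. Consequently $s>b_{\rho-1}$ and $i^*\ge S(s)>b_{\rho-2}$, ignoring bounds with negative indices. The candidate therefore has start time $\rho-2$, $\rho-1$ or $\rho$. This gives at most six candidates per start time.

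The three scans for $p$ stay within $O(1)$ segments of $\rho$ or $\rho+\iota$. There are $O(n/\sigma)$ anchors. Hence the scans take $O(n)$ time in total, and the intervals $\mathcal I$ have total length $O(n)$. ∎

**Theorem 3.** All occurrences can be found deterministically in $O(m+n\min\{k,m/\sigma\})$ time.

*Proof.* The case $\iota\ge k$ was handled in Section 2. Otherwise, compare the normal form of each candidate with that of $P$, using Theorem 2. By (2), each segment meets $O(\iota)$ candidates. Their total length is therefore $O(n\iota)$. ∎

### 4.2 Verifying the Candidates

**Theorem 4.** For every constant $c$, there is a randomised algorithm that finds all factors of $T$ that are $\sim_k$-congruent to $P$ in $O(N\log N\log(\iota+1))\subseteq O(N\log^2N)$ time. It reports every occurrence, and its output is exact with probability at least $1-N^{-c}$.

*Proof.* By Theorem 3, we may assume $\iota>100$. By Lemmas 4 and 9, it suffices to compare the signatures of the candidates with those of $P$. For now, assume that no fingerprint collision occurs.

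*§ General approach.* We work in rounds $\Delta=1,2,4,\dots$, with $M=50\Delta$, discarding the candidates that fail a comparison. We maintain the following invariant.

> At the start of a round, every surviving candidate agrees with $P$ on all parts $t\le M$ and all parts $t>\iota-M$.

To establish it for $\Delta=1$, treat each candidate separately. Use (3) to compute the coordinates on its first 52 arches, and on its last 50 arches and rest. Lemmas 3–5 then give the required fingerprints. Only $O(1)$ segments near each end are involved, so the total cost is $O(N\log N)$.

While $2M<\iota$, a round checks the two ranges of parts
$$(M,\min\{2M,\iota-M\}]\qquad\text{and}\qquad(\max\{\iota-2M,M\},\iota-M].$$
This establishes the invariant for the next round. One fingerprint per candidate and range suffices, since the concatenated signatures determine their arch boundaries. Once $2M\ge\iota$, all parts have been checked.

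Fix one of these ranges, $(t_1,t_2]$. Divide the survivors into *groups* with start times in $[r,r+\Delta)$, where $r$ is a multiple of $\Delta$.

*§ Processing a group.* Put
$$\tau_a=r+t_1-1,\qquad\tau_b=r+t_2+\Delta+3,\qquad Z=T(b_{\tau_a+1},b_{\tau_b-1}].$$
The times from $\tau_a$ to $\tau_b+2$ are common to all members of the group. By (2), $Z$ lies within every member and contains its arches $t_1+1,\dots,t_2+2$.

For a member $W$ and a position $p$ of $Z$, define
$$X_W(p)=\tau_a+x_{e_W(\tau_a)}(p),\qquad Y_W(p)=\iota-\tau_b+y_{s_W(\tau_b)}(p).$$
By (3), these values are $x(p)+r_W$ and $y(p)-r_W$, where $x,y$ are the coordinates in $W$. The offsets do not affect witnesses, blocks or labels. By Lemmas 3 and 4, the structure of Lemma 5 with these arrays returns the desired fingerprint when queried on the range $(e_{t_1},e_{t_2}]$ of $W$.

By (2) and Lemma 2, $X_W(p)$ depends on $W$ only through one threshold on $e_W(\tau_a)$. For $Y_W$, put $s=b_{\tau_b+2}$. Then
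$$b_{\tau_b-1}<S^2(s)\le b_{\tau_b}<s_W(\tau_b)\le s.$$
Apply the mirror image of Lemma 2 to $[S(s),s]$ and to $[S^2(s),S(s)]$. It shows that $Y_W(p)$ depends on $W$ only through two thresholds on $s_W(\tau_b)$. Crossing any one threshold changes one array entry by one.

We compute and sort all thresholds in $O(\log N)$ time per position, reading $Z$ and $O(1)$ adjacent segments. We then visit the members in lexicographic order of
$$\big(e_W(\tau_a),\,s_W(\tau_b)\big).$$
We build the structure of Lemma 5 for the first member. When moving to the next member, we perform one update for each threshold crossed.

Each threshold on $e$ is crossed at most once. The periodicity lemma controls the thresholds on $s$.

**Claim 3.** Each threshold on $s_W(\tau_b)$ is crossed at most five times.

**Proof of Claim 3.** Otherwise it is crossed downwards at least three times. At a downward crossing, $e_W(\tau_a)$ strictly increases. The first and third downward crossings therefore give members $H_1,L_1,H_2,L_2$ with
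$$e_{H_1}<e_{L_1}<e_{H_2}<e_{L_2}\quad\text{at time }\tau_a,\tag{8}$$
$$\max\{s_{L_1},s_{L_2}\}<\min\{s_{H_1},s_{H_2}\}\quad\text{at time }\tau_b.\tag{9}$$
By the order property, at all common times $L_1$ and $L_2$ are inside $H_1$, and $L_2$ is inside $H_2$.

By the invariant and Lemma 6(b), all members follow $P$ on $[r+\Delta,r+M-1]$ and on $[r+\iota-49\Delta,r+\iota]$. Set
$$\tau_0=r+16\Delta,\qquad\tau_1=r+\iota-34\Delta,\qquad\tau_2=\tau_1+15\Delta.$$
All members follow $P$ within distance $15\Delta$ of each of these times. Since $\tau_0\le\tau_a$ and $\tau_b\le\tau_1$, (8) also holds at $\tau_0$, and (9) also holds at $\tau_1$.

Apply Lemma 8 to $L_2,H_1,H_2$, with $W_0=L_2$. At time $\tau_0$, (8) shows that $r_{H_2}$ lies strictly between $r_{H_1}$ and $r_{L_2}$. At time $\tau_2$, the same lemma therefore places $H_2$ between $H_1$ and $L_2$ in the chain. So $s_{H_2}\le s_{H_1}$ at $\tau_2$, and hence at all earlier common times. Together with (8), this shows that $H_2$ is inside $H_1$ at all common times up to $\tau_2$.

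We can now apply Lemma 8 to $H_1,L_1,H_2$, with $W_0=H_1$, at both $\tau_0$ and $\tau_1$. At $\tau_0$, (8) shows that $r_{L_1}$ lies strictly between $r_{H_1}$ and $r_{H_2}$. At $\tau_1$, it follows that $s_{L_1}$ lies between $s_{H_1}$ and $s_{H_2}$. This contradicts (9). □

*§ The result and complexity.* By Claim 3, a group needs $O(|Z|)$ updates and one query per member. It reads $O(\Delta)$ consecutive segments, and successive groups are offset by $\Delta$ segments. So each segment is read by $O(1)$ groups for each range. A round therefore takes $O(N\log N)$ time, and there are $O(\log\iota)$ rounds.

Finally, consider the execution in which every comparison is exact. It is deterministic and makes $O(N\log N)$ comparisons. For a sufficiently large field, a union bound shows that the actual execution coincides with it with probability at least $1-N^{-c}$.

A candidate congruent to $P$ passes every fingerprint comparison, whatever the random choices. To enforce the running time in all executions, we stop when the time bound is exceeded and accept the current survivors. Lemma 9 converts the accepted candidates into the output. ∎

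## 5 Extensions, Conclusions and Future Work

We have shown that searching under Simon's congruence costs at most two logarithmic factors more than comparing two words. From the output, one obtains the number of congruent factors, as well as a shortest and a longest one, in $O(n)$ further time.

The number of occurrences is nonincreasing in $k$. Binary search therefore finds the largest $k\le m+1$ with at least a prescribed number of occurrences in $O(N\log^3N)$ time, with high probability.

Two questions remain open. The first is whether near-linear time is possible deterministically; we use randomness only to compare sequences of blocks. The second is whether the logarithmic factors can be removed. One comes from the segment trees and the other from the doubling rounds.
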